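\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Embedding graphs into embedded graphs by folding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fulek proved that c-planarity with embedded pipes can be decided in quadratic time when the isotopy class of the embedding is prescribed. We give a short, self-contained proof, which covers disconnected graphs and constructs the embedding. The algorithm makes the target graph bipartite and folds the source graph at its two sides in turn, until the map between them is a covering. A fold never increases the number of edges, and the number of folds is bounded by a count made in one pipe at a time.
\end{abstract}

\section{Introduction}

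When a graph is displayed at low resolution, or when its edges are bundled, several vertices may land on one point and several edges on one curve. One would like to know whether such a degenerate picture can be the blurred image of a crossing-free one.

For cycles this is the recognition of weakly simple polygons. Cortese et al.~\cite{CDPP09} solved its combinatorial version, and faster algorithms followed~\cite{CEX15,AAET17}. For general graphs the combinatorial version is called \textbf{c-planarity with embedded pipes}; it is a relative of the c-planarity problem of Feng et al.~\cite{FCE95}. Topologists have studied the same question as the approximability of maps by embeddings~\cite{S69,M97,S03}.

Fulek~\cite{F} extended Minc's derivative~\cite{M97} from paths to graphs, and obtained a quadratic algorithm for the case in which the isotopy class of the embedding is prescribed. The problem without a prescribed class was then solved by Fulek and Kyn\v{c}l~\cite{FK18} using linear algebra, and in $O(n\log n)$ time by Akitaya, Fulek and T\'oth~\cite{AFT19} using SPQR-trees. By now c-planarity itself is known to be tractable~\cite{FT22,BFR23}. These later algorithms need additional machinery to keep track of many embeddings at once.

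Our purpose is to give a simpler proof of Fulek's theorem. An \textbf{input} $I=(G,H,\gamma)$ consists of

\medskip
\noindent\textbf{(A)} a plane graph $G$, not necessarily connected, given up to isotopy; and

\noindent\textbf{(B)} a simple plane graph $H$ and a map $\gamma:V(G)\to V(H)$ that sends the ends of every edge to equal or adjacent vertices.
\medskip

We call the vertices of $H$ \textbf{nodes}, and the set $V_\nu=\gamma^{-1}(\nu)$ the \textbf{cluster} of the node $\nu$. A \textbf{thickening} $\mathcal H$ of $H$ consists of a disc $D_\nu$ around each node and a narrow strip, called a \textbf{pipe}, along each edge. A pipe is attached to its two discs along arcs called \textbf{valves}. We also use the word pipe for the edge of $H$ itself. An embedding of $G$ in $\mathcal H$ is \textbf{$H$-compatible} if each $V_\nu$ lies in the interior of $D_\nu$ and no edge crosses the boundary of a disc more than once.

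Unused nodes and pipes can be discarded, so we assume that there are none. The input then has size $O(n)$, where $n=|V(G)|+|E(G)|$. Loops and multiple edges are allowed in $G$. We have $n=O(|V(G)|)$ if $G$ is simple, and also if empty loops and redundant parallel edges have been removed, which is the setting of~\cite{F}.

\begin{theorem}[Fulek~\cite{F}]\label{thm:main}
In $O(n^2)$ time one can decide whether the given isotopy class of $G$ contains an $H$-compatible embedding, and construct such an embedding if it does.
\end{theorem}

\noindent\textbf{Strategy of the proof of Theorem~\ref{thm:main}.}
The problem is easy when $\gamma$ is a covering map. We approach this case by two moves. We identify edges that leave a vertex through the same pipe, as in the folds of Stallings~\cite{St83}, and we separate the vertices of a cluster that use different sets of pipes. These moves are safe if $H$ is bipartite, $\gamma$ already looks like a covering over one side, and we perform them at all nodes of the other side. Afterwards $\gamma$ looks like a covering over that other side, so we exchange the sides and repeat. We analyse only inputs that have a solution. The rest are rejected by one check at the end.

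\medskip
\noindent\textbf{Relation to earlier proofs.}
Our first fold is essentially Fulek's derivative, which in turn resembles the node expansion and base contraction of~\cite{CDPP09}. The normal form and Lemma~\ref{lem:arc} also have counterparts in~\cite{F}, and potentials that compare the sizes of $G$ and $H$ are used in~\cite{CDPP09,CEX15,F}. The main difference is the alternation between the two sides. Comparing with the arXiv version of~\cite{F}, the following parts are no longer needed.
\begin{itemize}
\item The derivative can enlarge $G$, which calls for suppressing redundant vertices and for an amortized bound on the size. A fold cannot increase the number of edges.
\item The potential is analysed there by a global count over the components of the derived target graph. Here the analysis is the inequality $2s-t\le 2m-1$ for a single pipe.
\item The derivative is iterated until the input is strongly locally injective, and a second algorithm then propagates orders among pairs of edges. Folding continues down to a covering, where at worst some concentric cycles have to be listed.
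\item The derived target graph is embedded there by planarity tests. Here its rotations come from a bucket sort.
\end{itemize}

\section{Preliminaries}

All curves are piecewise linear. The \textbf{rotation} at a vertex is the counterclockwise cyclic order of its edges. We store the isotopy class of a plane graph by its rotations and by names for its faces. We record the face on each side of each edge, the face containing each isolated vertex, and the outer face. Until its final check, the algorithm uses only the rotations of $H$.

A \textbf{solution} of an input is an $H$-compatible embedding in the given class, and the input is \textbf{positive} if it has one. A solution is stored by its drawing in each disc. All thickenings of $H$ are isotopic, so we may adjust the thickening to the embedding when this is convenient.

An edge of $G$ is \textbf{local} if its ends lie in one cluster, and a \textbf{pipe edge} otherwise. In a solution, a local edge stays in its disc, and the edges of a pipe run side by side from one valve to the other. Thus a solution orders the edges of each pipe linearly. A family of orders, one for each pipe, is \textbf{valid} if it comes from a solution.

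The next lemma is a form of the known fact that every plane bipartite graph admits a simple closed curve crossing each edge once; see~\cite[Lemma 6]{FKMP15} and~\cite{BFR23}. The spanning tree argument follows~\cite{F}.

\begin{lemma}\label{lem:arc}
Let $F$ be a graph embedded in the interior of a rectangle $Q$, in which every edge joins a red vertex to a blue one. Suppose that some red vertices are joined to the left side of $Q$, and some blue vertices to the right side, by one arc each. Call these arcs stems, and suppose that they are disjoint from each other and, apart from their ends, from $F$.

Then some simple arc from the top to the bottom of $Q$ crosses every edge of $F$ exactly once, avoids the stems, and has the red vertices on its left and the blue ones on its right. The order of its crossings can be computed in linear time.
\end{lemma}

\begin{proof}
The drawing divides the interior of $Q$ into regions. Put a new point in each region. Join it, within the region, to every red vertex on the boundary of the region, and to the left side of $Q$ if the region borders on it.

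The stems are disjoint and each has only one end on $\partial Q$, so they do not disconnect the interior of $Q$. Hence we can pass from any region to any other by crossing only edges of $F$. The new points on the two sides of an edge are both joined to its red end. Therefore the new arcs connect all red vertices to the left side.

The left side together with the red stems is a tree. Extend it by new arcs to a tree $\Lambda$ containing all red vertices. This tree meets the edges of $F$ only in their red ends, and it avoids the blue vertices and their stems. The arc that bounds a thin neighbourhood of $\Lambda$ in $Q$ is as required. We list its crossings by walking around $\Lambda$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\subsection{The normal form}

An input is in \textbf{normal form} if $G$ has no local edges and no isolated vertices.

Let $I$ be a positive input, and let $L$ be the plane subgraph of $G$ formed by all vertices and all local edges. A \textbf{blob} is a connected component of the complement of the outer face of $L$. In other words, it is an outermost component of $L$ together with everything that this component encloses. In a solution, the complement of the discs is connected, unbounded and disjoint from $L$. So every blob lies in one disc, and the pipe edges run in the outer face of $L$.

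Contract every blob to a vertex, delete the isolated vertices, and delete the nodes whose clusters have become empty. The result $I^N=(G^N,H^N,\gamma^N)$ is in normal form. The pipe edges survive and keep the names of their faces. We can compute $I^N$ in linear time, since the faces of $G$ outside the blobs are those reachable from the outer face by crossing pipe edges.

\begin{lemma}\label{lem:normal}
If $I$ is positive, then so is $I^N$. From any valid orders for $I^N$, a solution of $I$ can be computed in linear time.
\end{lemma}

\begin{proof}
Performing the contractions and deletions in a solution of $I$ gives a solution $\psi$ of $I^N$.

Now take any solution of $I^N$, and put the deleted discs back. Replace each vertex by a tiny copy of its blob. A deleted blob has to return to a prescribed face $f$ of $G^N$ and a prescribed disc $D_\nu$, and a tiny copy of it can be placed anywhere in their intersection. In $\psi$ the face $f$ does meet $D_\nu$. So it suffices to show that the set of faces meeting $D_\nu$ is the same in all solutions of $I^N$.

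If $G^N$ has vertices in $D_\nu$, these are exactly the faces incident to those vertices, because every edge that enters $D_\nu$ ends there. Otherwise $D_\nu$ lies in a single face. Any two faces are separated by a cycle, so this face is determined by the set of cycles of $G^N$ that enclose $D_\nu$. A cycle $C$ is homotopic to the closed walk $\gamma^N(C)$ in the complement of $D_\nu$. Hence it encloses $D_\nu$ if and only if that walk has nonzero winding number around $\nu$, which does not depend on the solution.

For the computation, note that the drawing of $G^N$ in a disc consists of stars attached to the boundary, and is determined by the orders and the rotations. We trace its regions, read their face names off the edges, and insert the blobs.
\end{proof}

\subsection{Folding}

A node $\nu$ is \textbf{smooth} if both of the following hold:
\begin{enumerate}[(i)]
\item every vertex of $V_\nu$ has exactly one edge in each pipe at $\nu$, and no other edges;
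\item $\nu$ has degree two, or $|V_\nu|=1$.
\end{enumerate}
In this subsection $I$ is a positive input in normal form, $H$ is bipartite with sides $A$ and $B$, and all nodes of $B$ are smooth. We write $\nu$ for nodes of $A$ and $\mu$ for nodes of $B$.

The \textbf{type} $T(v)$ of a vertex $v\in V_\nu$ is the set of pipes used by its edges. We call $v$ a \textbf{spur} if $|T(v)|=1$, and a \textbf{junction} otherwise. Since $H$ is simple, the type of a junction determines $\nu$. We define $I^+=(G^+,H^+,\gamma^+)$ as follows.
\begin{itemize}
\item Let $v$ be a junction and $\rho\in T(v)$. The edges of $v$ in $\rho$ are consecutive in its rotation, because in a solution they all lead to one valve. Split them off to a new vertex $v_\rho$, joined to $v$ by a new edge called a \textbf{stem}. For a spur $v$ of type $\{\rho\}$, we just put $v_\rho=v$. This gives $G^+$.
\item The nodes of $H^+$ are the nodes of $B$ and the types of junctions. A type $T$ is adjacent to $\mu$ if some pipe in $T$ ends at $\mu$.
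\item The map $\gamma^+$ sends a junction $v$ to $T(v)$. It sends the vertices of $V_\mu$, and all vertices $v_\rho$ with $\rho$ ending at $\mu$, to $\mu$.
\end{itemize}
Thus the old edges become local, and the stems are the new pipe edges. The \textbf{fold} of $I$ is $I'=(I^+)^N$.

It remains to give the rotations of $H^+$. A type inherits its rotation from its node $\nu$. For a pipe $\rho$ at $\nu$, number the other pipes at $\nu$ by $1,2,\dots$ counterclockwise, starting after $\rho$. For a junction $v$ that uses $\rho$, let $a(v)$ and $b(v)$ be the least and greatest numbers of pipes in $T(v)\setminus\{\rho\}$. Call $a(v)+b(v)$ the \textbf{key} of $v$, and of its type, at $\rho$. In the rotation at $\mu$, replace each pipe $\rho$ by the edges to the types containing $\rho$, in increasing order of their keys. We will see that there are no ties.

\begin{lemma}\label{lem:fold}
The graph $H^+$ has an embedding with these rotations for which the following hold.
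\begin{enumerate}[(a)]
\item $I^+$ is positive, and every type is a smooth node.
\item From any solution of $I^+$, valid orders for $I$ can be computed in linear time.
\end{enumerate}
Moreover, $G^+$, $\gamma^+$ and the rotations of $H^+$ can be computed in linear time.
\end{lemma}

\begin{proof}
Fix a solution of $I$ and split its junctions within tiny neighbourhoods. Call the resulting embedding of $G^+$ $\psi$.

We first cut $\mathcal H$ into new pieces. For $\rho=\nu\mu$, let $X_\rho$ be the union of the valve of $\rho$ at $\nu$ with the parts in $D_\nu$ of the old edges of $\rho$. The sets $X_\rho$ are connected and pairwise disjoint. Every junction can reach another valve while avoiding $X_\rho$, so $X_\rho$ encloses no junction. Take a thin neighbourhood of $X_\rho$ in $D_\nu$ and fill in its holes. The result, the \textbf{pocket} of $\rho$, is cut off from $D_\nu$ by an arc that crosses each stem $vv_\rho$ once and meets nothing else of $G^+$. We call this arc the \textbf{gate} of $\rho$.

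Let $Q_\mu$ be the union of $D_\mu$, its pipes and their pockets, and let $Q_\nu$ be what is left of $D_\nu$. These discs, glued along the gates, make up $\mathcal H$. The drawing in $Q_\nu$ consists of disjoint stars, one for each junction $v$, with one leg to the gate of each pipe in $T(v)$.

\smallskip
(a) Suppose that legs of $v$ and $w$ end on the gate of $\rho$, with that of $v$ later in the counterclockwise direction along $\partial Q_\nu$. The ends of disjoint stars do not interleave. So, continuing along $\partial Q_\nu$, we meet all other legs of $v$ before any other leg of $w$. Hence
\[
a(v)\le b(v)\le a(w)\le b(w).
\]
The keys are therefore monotone along the gate. They are equal only if all four numbers are equal, that is, only if $v$ and $w$ have the same type and this type has size two. It follows that distinct types have distinct keys, and that the stars of one type are consecutive on each gate. It also follows that a type of size at least three belongs to only one junction, so every type is a smooth node.

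Surround the stars of each type $T$ by a disc with strips leading to the gates. For a single star, use a thin neighbourhood. Several stars of one type are parallel paths between two gates, and we use a thin neighbourhood of the band between the first and the last. Together with the discs $Q_\mu$, this is a thickening $\mathcal H^+\subseteq\mathcal H$ of $H^+$. We give $H^+$ the corresponding embedding. Keys increase along a gate in the counterclockwise direction of $\partial Q_\mu$, so the rotations are the stated ones. By construction, $\psi$ is a solution of $I^+$.

The numbers $a(v)$ and $b(v)$ can be read off the stems following and preceding $vv_\rho$ in the rotation at $v$. A bucket sort of the stems by pipe and key then yields both the types and the rotations in linear time.

\smallskip
(b) Take any solution of $I^+$ in $\mathcal H^+$. In $Q_\nu$ it has only the junctions and their stems, and each stem $vv_\rho$ passes through the gate of $\rho$. We will divide each $Q_\mu$ anew into a disc, pipes and pockets, arranged as before. We require that $V_\mu$ lies in the disc, that each $v_\rho$ and the end of its stem lie in the pocket of $\rho$, and that each old edge runs once through its pipe. Attaching the pockets to the discs $Q_\nu$ and contracting the stems then gives a solution of $I$. Since $\mu$ is smooth, there are two cases.

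Suppose that $|V_\mu|=1$. Then the drawing in $Q_\mu$ is a tree. It has the same rotations as in $\psi$ and reaches the same gates, each at most once. So we may replace it by its drawing in $\psi$ without changing the isotopy class, and keep the original division of $Q_\mu$. Every pipe at $\mu$ has a single edge, so there is no order to compute.

Otherwise $\mu$ has exactly two pipes $\rho$ and $\sigma$. Regard $Q_\mu$ as a rectangle whose left and right sides are their gates. Colour the vertices $v_\rho$ red and the vertices $v_\sigma$ blue. View each vertex of $V_\mu$, with its two edges, as a single edge from red to blue. Each coloured vertex has at most one stem, so Lemma~\ref{lem:arc} applies. Slide the vertices of $V_\mu$ along these edges onto the arc that it provides. Take a thin band around the arc as the disc, two thin bands beside it as the pipes, and the two remaining parts as the pockets. The order of the crossings along the arc is the required order in both $\rho$ and $\sigma$.
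\end{proof}

By Lemmas~\ref{lem:normal} and~\ref{lem:fold}, the fold $I'=(G',H',\gamma')$ is positive and in normal form, and valid orders for $I'$ yield valid orders for $I$ in linear time. The graph $H'$ is bipartite, and the types form a side of smooth nodes. So we can fold again, with the types in the role of $B$.

\subsection{Smooth inputs}

An input in normal form is \textbf{smooth} if all its nodes are. To see that folding leads to such an input, we use the \textbf{potential} $p(I)=2|E(G)|-|E(H)|$. It is nonnegative because every pipe is used.

\begin{lemma}\label{lem:potential}
We have $|E(G')|\le|E(G)|$ and $p(I')\le p(I)$. If $p(I')=p(I)$, then $I'$ is smooth.
\end{lemma}

\begin{proof}
Suppose that a pipe $\rho$ has $m\ge1$ edges and is used by $s$ junctions, of $t$ different types. The fold replaces it by $t$ pipes with $s\le m$ edges in total. Its contribution to the potential changes from $2m-1$ to $2s-t$. Either $s=t=0$ or $t\ge1$, so
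\[
2s-t\le 2m-1,
\]
with equality only if $s=m$ and $t=1$. Summing over the pipes gives both inequalities.

Suppose that equality holds for every pipe. Then each $v_\rho$ has exactly one old edge and one stem, and each pipe is replaced by exactly one pipe. The blobs in $Q_\mu$ are stars centred at the vertices of $V_\mu$, and each contracts to a vertex with one edge in each pipe at $\mu$. So the nodes of $B$ remain smooth. The types are smooth by Lemma~\ref{lem:fold}.
\end{proof}

\begin{lemma}\label{lem:smooth}
Valid orders for a positive smooth input can be computed in linear time.
\end{lemma}

\begin{proof}
Consider a pipe with $m\ge2$ edges. By (i), both of its clusters have $m$ vertices. By (ii), both of its nodes have degree two, and by (i) their other pipes also have $m$ edges. So the component of $H$ containing the pipe is a cycle. Orient this cycle, and with it the edges of $G$ mapped to it.

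In a solution, each disc of the cycle is traversed by $m$ disjoint paths from one valve to the other. Hence the $i$-th edge from the left in one pipe continues as the $i$-th edge from the left in the next. These edges form $m$ concentric cycles, so the $m+1$ faces met by a valve are distinct. Consequently, $e'$ immediately follows $e$ in the pipe if and only if the face to the right of $e$ is the face to the left of $e'$. The order can thus be read off the face names.
\end{proof}

\subsection{Algorithm}

\noindent\textbf{Constructing an embedding.}
Let $I$ be a positive input.
\begin{enumerate}
\item Compute $I^N$, and subdivide each edge of $G^N$ and of $H^N$ once. The subdividing nodes are smooth and form one side of a bipartition. The resulting input $I_0$ has the same valid orders as $I^N$, each used in both halves of its pipe.
\item While $I_j$ is not smooth, let $I_{j+1}$ be its fold. The side $B$ consists of the subdividing nodes when $j=0$, and of the types created by the previous fold when $j>0$.
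\item Find valid orders for the last input by Lemma~\ref{lem:smooth}. Carry them back to $I_0$ by Lemmas~\ref{lem:normal} and~\ref{lem:fold}, and turn them into a solution of $I$ by Lemma~\ref{lem:normal}.
\end{enumerate}

\noindent\textbf{Running time.}
The input $I_0$ has at most $2n$ edges, so $p(I_0)\le4n$. By Lemma~\ref{lem:potential}, every fold except possibly the last lowers the potential, so there are at most $4n+1$ folds. By the same lemma, every $I_j$ has at most $2n$ edges. Being in normal form, it has size $O(n)$. Each fold is therefore computed and undone in $O(n)$ time, and the total is $O(n^2)$.

\medskip
\noindent\textbf{Decision algorithm.}
Given an arbitrary input, run the construction. Answer no if an instruction cannot be carried out, or if the time bound just proved is exceeded. Otherwise, check that the output is a solution. This takes linear time. We verify by Euler's formula that the drawings in the discs are crossing-free, and check that they respect the clusters and match along the pipes. We then glue them according to the given embedding of $H$, and compare the rotations, the faces and the outer face with those prescribed for $G$.

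Answer yes if the check succeeds, and no otherwise. Every positive input is accepted, and every accepted input comes with a solution. This proves Theorem~\ref{thm:main}.\qed

\end{document}
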